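\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Exact Solution of Massless Scalar $QED_{2}$\\ with a Pauli Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We carry out the integral over the photon field, in all flux sectors, for the
generalized scalar $QED_{2}$ of Brandt, Das and Frenkel. On a sphere of any
radius, we prove that the massless limit of the full quantum theory is exactly
soluble and contains no tachyon. The field strength acquires a constant value
that grows like $\ln(1/m)$, and its fluctuations become those of the free
Maxwell theory. The partition function is found in closed form, with a relative
error that vanishes with $m$. The leading behavior of the condensate and of the
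vacuum energy is shown to hold uniformly in the volume.
\end{abstract}

\pagebreak

A mass term of the wrong sign is a familiar signal that a quantum field theory
has been expanded about the wrong state. As an example, consider a doublet
$\phi$ of complex scalar fields in two dimensions, with the Euclidean
Lagrangian density
\begin{equation}
{\cal L}=\tfrac12F^{2}+(D_\mu\phi)^\dagger D_\mu\phi+m^{2}\phi^\dagger\phi
-eF\,\phi^\dagger\sigma_3\phi ,\qquad F=F_{12}. \label{lag}
\end{equation}
Brandt, Das and Frenkel \cite{bdf} observed that the last term, a Pauli
interaction, turns the kinetic operator into the square of a Dirac operator. At
$m=0$, the scalar loops then follow from Schwinger's determinant
\cite{schwinger} and give
\begin{equation}
{\cal L}_{eff}=\tfrac12F^{2}-\frac{e^{2}}{\pi}A_T^{2}, \label{bdf}
\end{equation}
where $A_T$ is the transverse potential. They concluded that the model is
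infrared finite and soluble, and that it may describe tachyons. However,
Eq.~(\ref{bdf}) refers to a prescribed background of zero flux. Moreover, it is
unbounded below, so that it does not define the integral over the photon. In
this paper, we perform that integral at $m>0$ and determine its behavior as
$m\to0$.

Much is known about the determinant in a prescribed background. Its small mass
singularity is governed by the zero modes \cite{ac,fry}. Fry has bounded it for
arbitrary fields, with a constant of order $1/m^{2}$, and logarithmically in
$m$ for fields of one sign \cite{fry}. The massless determinant on the sphere
is also known \cite{jaya,klevtsov}, as is its limit at large flux for a fixed
potential of finite Dirichlet norm \cite{rv,berman}. These results do not
suffice here, since the quantized field is rough and changes sign everywhere,
and since the determinant enhances large fields. The existing constructions of
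two dimensional scalar electrodynamics \cite{bfs,bcckm} concern minimal
coupling with a stabilizing Higgs potential, which (\ref{lag}) does not have.

Let us first define the theory. We set $e=1$, use zeta function determinants
in these units, and work on a sphere of radius $R$ and area $V$. We take
$0<m\le1$ and write
\begin{equation}
L=\ln\frac1{m^{2}},\qquad v=\frac{V}{4\pi^{2}}=\frac{R^{2}}{\pi}.
\end{equation}
Up to a gauge transformation, the photon field is specified by
\begin{equation}
F=\bar F+\Delta\varphi,\qquad \bar F=\frac{2\pi n}{V},\qquad n\in\mathbb{Z},
\qquad \int\varphi=0 .
\end{equation}
Let $\xi_j$ be the components of $\Delta\varphi$ in a real orthonormal basis of
spherical harmonics with $l\ge1$, and let $\lambda_j=l(l+1)/R^{2}$. The Maxwell
action is $n^{2}/2v+\frac12\sum_j\xi_j^{2}$. We denote by $\mu$ the probability
measure in which the $\xi_j$ are independent standard Gaussians. The scalars
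contribute the action
\begin{equation}
W(n,\varphi)=\sum_\pm\ln\det(H_\pm+m^{2}),\qquad H_\pm=-D_\mu D_\mu\mp F .
\end{equation}
If $\varphi_\Lambda$ is the part of $\varphi$ with $l\le\Lambda R$, the weight
and the partition function are
\begin{equation}
w(n,\varphi)=\lim_{\Lambda\to\infty}
\exp\Big[-\frac{n^{2}}{2v}-W(n,\varphi_\Lambda)-v\ln\Lambda^{2}\Big],\qquad
Z=\sum_n\int d\mu\;w . \label{w}
\end{equation}
The only counterterm is a constant energy density. Averages with the weight
$w/Z$ are written $\langle\cdots\rangle$, and $K_t=\exp(t\Delta/2)$ denotes
smoothing over a distance $\sqrt t$.

We will prove the following three statements.

(i) For every $R$ and $0<m\le1$, the limit (\ref{w}) exists in the $L^{1}$ norm
of $\sum_n\int d\mu$, and $0<Z<\infty$.

(ii) For small $m$, let $\kappa>1$ be the solution of
\begin{equation}
\kappa-\ln\kappa=1+\ln\frac{1}{2\pi^{2}m^{2}}, \label{kappa}
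\end{equation}
and, with $\gamma$ denoting Euler's constant, let
\begin{equation}
\ln Z_*=v\Big(\frac{\kappa^{2}}2-\kappa\Big)+L
+\Big(\frac13-v\Big)\ln\frac\kappa\pi-v(1-\gamma)+\frac16+4\zeta'(-1).
\label{zstar}
\end{equation}
For every fixed $R$ and $0<\eta<1/2$, there is a $p>1$ such that, as $m\to0$,
\begin{equation}
\sum_n\Big\|\,\frac{w(n,\cdot)}{Z_*}-\sum_\pm e^{-(n\mp v\kappa)^{2}/2v}\,
\Big\|_{L^{p}(\mu)}=O(L^{-\eta}). \label{main}
\end{equation}

(iii) For fixed $R_0,t,d_0>0$, as $m\to0$,
\begin{equation}
\frac{\ln Z}{V}=\frac{L^{2}}{8\pi^{2}}\,[1+o(1)],\qquad
\langle K_tF(x)\,K_tF(y)\rangle=\Big(\frac L{2\pi}\Big)^{2}[1+o(1)],
\label{unif}
\end{equation}
uniformly in $R\ge R_0$ and in points $x,y$ at distance $d\le d_0$.

Equation (\ref{main}) is the solution of the model. It says that the photon
measure approaches, in total variation, the equal mixture of the two Gaussian
theories
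\begin{equation}
{\cal L}_\pm=\tfrac12(F\mp B)^{2},\qquad B=\frac{\kappa}{2\pi}, \label{sol}
\end{equation}
with quantized flux, and that
$Z=2Z_*\sum_ne^{-(n-v\kappa)^{2}/2v}\,[1+O(L^{-\eta})]$. Since $p>1$,
H\"older's inequality shows that every polynomial in the smeared field
$F-\bar F$ has the expectation value of the free Maxwell theory in the limit.
In particular, the two point function tends to
$\langle\xi_i\xi_j\rangle=\delta_{ij}$, whereas (\ref{bdf}) would formally give
$\delta_{ij}\lambda_j/(\lambda_j-2/\pi)$.

The proof proceeds as follows. We derive an exact representation of the massive
determinant, evaluate it near a strong constant field, and bound it for
arbitrary fields. We then integrate over the photon. Throughout, $\|\cdot\|$ is
the $L^{2}$ norm on the sphere and $\|\cdot\|_\HS$ is the Hilbert-Schmidt norm.
For a fixed $0<\alpha<1$, we write
$\|\varphi\|_\alpha=\sup|\varphi|+\sup|\varphi(x)-\varphi(y)|/d^{\alpha}$.
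Constants $C$ may depend on $\alpha$ and $R_0$. Unless stated otherwise, they
do not depend on $m$, on the field or on $R\ge R_0$. We often use
\begin{gather}
\sum_jf(\lambda_j)\le\frac32R^{2}\int_0^\infty f(\lambda)\,d\lambda ,
\label{sum}\\
\ln\int d\mu\;e^{\frac12\sum_j\omega_j(\xi_j^{2}-1)}
=-\frac12\sum_j[\ln(1-\omega_j)+\omega_j]\le C_\epsilon\sum_j\omega_j^{2},
\label{gauss}
\end{gather}
valid for decreasing $f\ge0$ and for $\sup_j\omega_j\le1-\epsilon$,
respectively.

We begin with the determinant in a smooth field. Let $\cD$ be the Hermitian
Dirac operator in the field $F_k+\Delta\varphi$, where $F_k=k/2R^{2}$ carries
$k$ units of flux. In a chiral basis,
\begin{equation}
\cD=\begin{pmatrix}0&Q^\dagger\\ Q&0\end{pmatrix}
=e^{\sigma_3\varphi}\cD_0\,e^{\sigma_3\varphi},\qquad
Q=e^{-\varphi}Q_0\,e^{\varphi}.
\end{equation}
By the Lichnerowicz formula, $H_+$ is $Q^\dagger Q$ for $k=n+1$, and $H_-$ is
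$QQ^\dagger$ for $k=n-1$. (The shifts are due to the spin connection.) The
operators $Q^\dagger Q$ and $QQ^\dagger$ have the same nonzero spectrum, and
$Q$ has index $k$. With $\Gamma_k=\frac12\ln\det(\cD^{2}+m^{2})$, it follows
that $W=\Gamma_{n+1}+\Gamma_{n-1}+\ln m^{2}$. We separate the Schwinger term by
writing
\begin{equation}
\Gamma_k(\varphi)=\Gamma_k(0)-\frac1{2\pi}\|\nabla\varphi\|^{2}+G_k(\varphi).
\label{defG}
\end{equation}

To find $G_k$, let $X=\cD+m\sigma_3$, so that $X^{2}=\cD^{2}+m^{2}$, and let
\begin{equation}
\Pi=E+mX^{-1},\qquad E=\tfrac12(1-\sigma_3).
\end{equation}
Writing out its four blocks, one sees that $\Pi$ is the orthogonal projection
on the graph $\{(m\chi,Q\chi)\}$. This graph is $e^{-\varphi}$ times the graph
at $\varphi=0$. Hence, along a line $\varphi+tf$ with $\int f=0$,
\begin{equation}
\dot\Pi=-(1-\Pi)f\Pi-\Pi f(1-\Pi)=-[Y,\Pi],\qquad Y=[f,\Pi]. \label{flow}
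\end{equation}
On the other hand, $\dot\cD=\sigma_3f\cD+\cD\sigma_3f$, so that
\begin{equation}
\frac{d}{dt}\Tr (X^{2})^{-z}=-4z\,\Tr\sigma_3f
\big[(X^{2})^{-z}-m^{2}(X^{2})^{-z-1}\big].
\end{equation}
As $s\to0$, the density ${\rm tr}\,\sigma_3e^{-s\cD^{2}}(x,x)$ equals the field
strength divided by $2\pi$, up to $O(s)$. The first term in the bracket
therefore gives the variation of the Schwinger term in (\ref{defG}), and the
second gives
\begin{equation}
\dot G_k=-2m^{2}\int_0^\infty ds\;e^{-sm^{2}}\,\Tr\sigma_3f\,e^{-s\cD^{2}} .
\end{equation}
The variation of $m^{2}\sigma_3X^{-2}$ is the block diagonal part of $\dot\Pi$.
It is a pseudodifferential operator of order $-3$, and so of trace class. Also,
$Y$ has order $-2$ and $[Y,E]$ is off diagonal. Using (\ref{flow}), we obtain
\begin{equation}
\ddot G_k=2\,\Tr f\,[Y,mX^{-1}]=-2\,\Tr Y^{2}=2\,\|[f,\Pi]\|_\HS^{2}.
\label{hess}
\end{equation}
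Rotation invariance makes the first derivative vanish at $\varphi=0$. Thus, if
$\Pi_t$ belongs to the potential $t\varphi$,
\begin{equation}
G_k(\varphi)=\int_0^1dt\;2(1-t)\,\|[\varphi,\Pi_t]\|_\HS^{2}. \label{rep}
\end{equation}
This is the massive counterpart of the known formula for the second variation
of a Toeplitz determinant (see \cite{berman}).

Two inequalities follow. First, $G_k$ is convex by (\ref{hess}), and it is
rotation invariant. Since $K_\tau\varphi$ is an average of rotations of
$\varphi$,
\begin{equation}
G_k(\varphi)\ge G_k(K_\tau\varphi). \label{smooth}
\end{equation}
Second, put $Y_1=[\varphi,\Pi_t]$ and $Y_2=[\varphi,Y_1]$. Equation
(\ref{flow}) gives $\dot Y_1=-[Y_2,\Pi_t]$ and
$\dot Y_2=-[\varphi,[Y_2,\Pi_t]]$. Commutation with a projection does not
increase the Hilbert-Schmidt norm, so that
$\|\dot Y_1\|_\HS\le\|Y_2\|_\HS$ and
$\|\dot Y_2\|_\HS\le2\sup|\varphi|\,\|Y_2\|_\HS$. Gronwall's inequality and
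(\ref{rep}) then yield
\begin{equation}
\Big|\sqrt{G_k(\varphi)}-\|[\varphi,\Pi_0]\|_\HS\Big|
\le e^{2\sup|\varphi|}\,\|[\varphi,[\varphi,\Pi_0]]\|_\HS . \label{szego}
\end{equation}

These results extend to the quantized field. The kernel of $\Pi_0-E$ is
$O(1/d)$, so (\ref{szego}) shows that, for fixed $k$, $m$ and $R$, the function
$G_k$ is bounded on balls of the norm $\|\cdot\|_\alpha$. Being convex, it is
also Lipschitz on these balls. It therefore extends, together with
(\ref{smooth}) and (\ref{szego}), to the closure of the smooth functions in
this norm. Under $\mu$, the field $\varphi$ has covariance $\Delta^{-2}$, and
$\varphi_\Lambda\to\varphi$ in $\|\cdot\|_\alpha$ in probability for every
$\alpha<1$. Furthermore, $\|\nabla\varphi_\Lambda\|^{2}-R^{2}\ln\Lambda^{2}$
converges to
\begin{equation}
N=\sum_j\frac{\xi_j^{2}-1}{\lambda_j}+R^{2}(\ln R^{2}+2\gamma-1). \label{N}
\end{equation}
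Consequently, the limit (\ref{w}) exists in probability, and
\begin{equation}
\ln w=-\frac{n^{2}}{2v}-W(n,0)+\frac N\pi-G_{n+1}(\varphi)-G_{n-1}(\varphi).
\label{lnw}
\end{equation}
Inserting (\ref{smooth}), we also have
\begin{gather}
\ln w\le-\frac{n^{2}}{2v}-W(n,K_\tau\varphi)+\frac{N_\tau}{\pi},
\label{wsmooth}\\
N_\tau=N-\|\nabla K_\tau\varphi\|^{2}
=\sum_j\frac{1-e^{-\tau\lambda_j}}{\lambda_j}(\xi_j^{2}-1)+O_\tau(V).
\label{Ntau}
\end{gather}

Next, we consider a strong constant field, with $k\ge2$ and $F_k\ge1$. The
operator $Q_0^\dagger Q_0$ has $k$ zero modes, and eigenvalues $i(i+k)/R^{2}$
of multiplicity $2i+k$ for $i\ge1$. For $R=1$, the determinant of the nonzero
modes is known to be \cite{weisberger,klevtsov}
\begin{equation}
\ln{\det}'Q_0^\dagger Q_0=\sum_{i=1}^{k}(k-2i)\ln i+\frac{k^{2}}2-4\zeta'(-1).
\end{equation}
Its zeta function equals $-k/2-1/6$ at the origin, which fixes the dependence
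on $R$. The Euler-Maclaurin formula then gives
\begin{equation}
\ln{\det}'Q_0^\dagger Q_0=-\frac k2\ln\frac{k}{2\pi R^{2}}
-\frac16\ln\frac k{R^{2}}-\frac1{12}-2\zeta'(-1)+O(1/k).
\end{equation}
When the mass is included, the first derivative with respect to $m^{2}$ at
$m=0$ is the finite part of the zeta function at $1$, namely
$R^{2}(\ln R^{2}+2\gamma-\sum_{i\le k}1/i)$. The second derivative is bounded
by $\Tr'(Q_0^\dagger Q_0)^{-2}\le2R^{4}/k$. Thus, for $n\ge3$ and
$\bar F\ge2$,
\begin{align}
-W(n,0)={}&(n+1)L+n\ln\frac{n}{2\pi R^{2}}+\frac13\ln\frac n{R^{2}}
+\frac16+4\zeta'(-1)\nonumber\\
&+O(1/n)+O(m^{2}V\ln\bar F). \label{W0}
\end{align}

Let $P$ be the projection on the zero modes. Then
\begin{equation}
\Pi=E+P+mS,\qquad S=X^{-1}(1-P). \label{split}
\end{equation}
In a stereographic coordinate $z$ centered at $x$, and with $\theta=d/R$, a
zero mode of $Q_0$ has modulus $|q(z)|\cos^{k-1}(\theta/2)$, where $q$ is a
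polynomial of degree less than $k$. The Green function orthogonal to the zero
modes corresponds to $q\propto1/z$. At $\varphi=0$, therefore,
\begin{equation}
|P(x,y)|=\frac kV\cos^{k-1}\frac\theta2,\qquad
|Q_0^{-1}(x,y)|=\frac{\cos^{k}(\theta/2)}{4\pi R\sin(\theta/2)} .
\end{equation}
We have $\cos^{2k-2}(\theta/2)\le e^{-F_kd^{2}/4}$, and the resolvent identity
gives $\|S-\cD_0^{-1}(1-P)\|_\HS^{2}\le4m^{2}R^{4}/k$. Each commutator with
$\varphi$ multiplies a kernel by $\varphi(x)-\varphi(y)$. For the $i$-fold
commutators, $i=1,2$, we find by integration that
\begin{equation}
\|{\rm ad}_\varphi^{\,i}P\|_\HS^{2}\le CVF_k^{1-i\alpha}
\|\varphi\|_\alpha^{2i},\qquad
\|{\rm ad}_\varphi^{\,i}S\|_\HS^{2}\le CV\|\varphi\|_\alpha^{2i}. \label{ad}
\end{equation}

The leading term can be computed exactly. The averaging operator $T_k$ with
kernel $(V/k)|P(x,y)|^{2}$ has the eigenvalues
\begin{equation}
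\beta_l=k\int_0^1ds\,s^{k-1}P_l(2s-1)=\prod_{i=1}^{l}\frac{k-i}{k+i},
\label{beta}
\end{equation}
where $P_l$ is a Legendre polynomial. Hence
\begin{equation}
\|[\varphi,P]\|_\HS^{2}=\frac{2k}{V}\int\varphi\,(1-T_k)\varphi
=\frac1{2\pi}\sum_j\Big(\frac1{\lambda_j}-a_j\Big)\xi_j^{2}, \label{quad}
\end{equation}
with $\lambda_ja_j=1-k(1-\beta_l)/l(l+1)$. The $\beta_l$ are nonnegative and
nonincreasing, and they satisfy
$k(\beta_{l-1}-\beta_l)=l(\beta_{l-1}+\beta_l)$. Summing this relation gives
$l(l+1)\beta_l\le k(1-\beta_l)\le l(l+1)$, so that
\begin{equation}
0\le a_j\le\min\Big(\frac{R^{2}}k,\frac1{\lambda_j}\Big),\qquad
\sum_ja_j^{2}\le\frac{CR^{4}}{k}. \label{aj}
\end{equation}
The same relation and a summation by parts lead to
\begin{equation}
\frac1{R^{2}}\sum_j\Big(\frac1{\lambda_j}-a_j\Big)
=1+\sum_{l\ge1}\frac{2l+1}{l(l+1)}\beta_l
=-k\int_0^1ds\,s^{k-1}\ln(1-s)=\sum_{i=1}^{k}\frac1i .
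\end{equation}
Here we used (\ref{beta}) and the Legendre expansion of $\ln(1-s)$. Together
with (\ref{N}), this gives
\begin{equation}
N-2\pi\|[\varphi,P]\|_\HS^{2}=\sum_ja_j(\xi_j^{2}-1)
-R^{2}\Big[\ln\frac k{R^{2}}+1-\gamma+O(1/k)\Big]. \label{twoloop}
\end{equation}

We turn now to arbitrary smooth fields. Let $B_0=L/2\pi$. We claim that, for
every $\epsilon>0$,
\begin{equation}
-W\le B_0\int|F|+\epsilon\int F(1-\Delta)^{3}F+(\epsilon L^{2}+C_\epsilon)V .
\label{large}
\end{equation}
To see this, regard $W$ as a function $W(s)$ of the squared mass, put
$H=H_+\oplus H_-$, and choose $M\ge\max(1,1/R_0)$. Since
$W''(s)=-\Tr(H+s)^{-2}$, and $(1+H/s)^{-2}$ increases with $s$, Taylor's
formula gives
\begin{equation}
-W(m^{2})\le-W(M^{2})+(M^{2}-m^{2})W'(M^{2})
+\ln\frac{M^{2}}{m^{2}}\;\Tr\Big(1+\frac H{M^{2}}\Big)^{-2}. \label{taylor}
\end{equation}

For the first two terms, we follow the argument of Fry \cite{fry}. Let $W_0(s)$
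be the value of $W(s)$ at $F=0$. The expansion
$\Tr e^{t\Delta}=R^{2}/t+1/3+O(t/R^{2})$ shows that
$|W_0(s)|+|W_0'(s)|\le C_sV$. Since $\Tr e^{-tH}-2\Tr e^{t\Delta}=O(t)$, the
difference $W-W_0$ vanishes as $s\to\infty$. We use the diamagnetic inequality
$|e^{tD^{2}}(x,y)|\le e^{t\Delta}(x,y)$ \cite{hsu}. With $r=(-D^{2}+s)^{-1}$
and $r_\pm=(H_\pm+s)^{-1}$, it gives, for $s\ge M^{2}$,
\begin{equation}
W'-W_0'\le\Tr(r_++r_--2r)=\Tr\,rF(r_++r_-)Fr
\le\frac2s\Tr Fr^{2}F\le\frac{C\|F\|^{2}}{s^{2}} .
\end{equation}
Integrating from $M^{2}$ to infinity, we see that the first two terms in
(\ref{taylor}) add up to at most $C\|F\|^{2}/M^{2}+C_MV$.

For the last term, let $g(x)$ be the supremum of $|\nabla F|$ within a distance
$1/M$ of $x$. Then
\begin{equation}
\sum_\pm\Big(1+\frac{H_\pm}{M^{2}}\Big)^{-2}(x,x)\le
\Big(\frac1{2\pi}+\epsilon\Big)|F(x)|+C_\epsilon\big[M^{2}+g(x)^{2/3}\big].
\label{morse}
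\end{equation}
This is a version of the local holomorphic Morse inequality, and we prove it by
the scaling method of Ref.~\cite{morse}. Suppose that, for some $\epsilon$, it
fails along a sequence of examples with $C_\epsilon\to\infty$. All its terms
have the same dimension, so we may rescale each example to make the right hand
side equal to $1$. Then $M\to0$, $g(x)\to0$ and $R\ge1/M\to\infty$. Along a
subsequence, in normal coordinates centered at $x$, the field converges locally
in $C^{1}$ to a constant $b$ with $(1/2\pi+\epsilon)|b|\le1$. In the radial
gauge, the coefficients of $H_\pm$ converge locally to those of the planar
operators in the field $b$.

Each term on the left of (\ref{morse}) is the maximum of $|\chi(x)|^{2}$
subject to $\|(1+H_\pm/M^{2})\chi\|\le1$. As $H_\pm\ge0$, the maximizers
satisfy $\|\chi\|\le1$ and $\|H_\pm\chi\|\le M^{2}\to0$. By interior elliptic
estimates, a subsequence converges locally uniformly to a zero mode of the
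planar operator, of norm at most $1$. Such a mode vanishes unless $\pm b>0$,
and in that case it lies in the lowest Landau level, whose density is
$|b|/2\pi$. The left hand side of (\ref{morse}) thus has upper limit at most
$|b|/2\pi<1$. This contradiction proves (\ref{morse}).

We now fix $M$ so that $C/M^{2}\le\epsilon$, and insert (\ref{morse}) in
(\ref{taylor}). The Sobolev inequality on unit balls gives
$\int g^{2}\le C\int F(1-\Delta)^{3}F$. We also have
$2\epsilon L|F|\le\epsilon(L^{2}+F^{2})$, while every remaining error term has
total degree at most $5/3$ in $L$, $|F|$ and $g$. Young's inequality and a
redefinition of $\epsilon$ then give (\ref{large}).

With these estimates, we can integrate over the photon. Let $0<\tau\le1/8$, and
define
\begin{equation}
u=K_\tau F,\qquad \cE=\int\big[(|u|-B_0)^{2}+\tau|\nabla u|^{2}\big].
\end{equation}
From $u^{2}\le2(|u|-B_0)^{2}+2B_0^{2}$, it follows that
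\begin{equation}
B_0|u|\le(\tfrac12+2\tau)B_0^{2}+(\tfrac12-\tau)u^{2}-\tfrac14(|u|-B_0)^{2}.
\end{equation}
We apply (\ref{large}) to $u$ and substitute in (\ref{wsmooth}), noting that
$VB_0^{2}=vL^{2}$ and $V\bar F^{2}=n^{2}/v$. For $\epsilon\le\tau/4\pi^{2}$,
the result is
\begin{gather}
\ln w+\frac\cE4\le\Big(\frac12+3\tau\Big)vL^{2}+C_{\tau,\epsilon}V
-\frac{\tau n^{2}}{2v}+\frac12\sum_j\omega_j(\xi_j^{2}-1), \label{point}\\
\omega_j=e^{-\tau\lambda_j}\Big[1-2\tau+\frac{\tau\lambda_j}2
+2\epsilon(1+\lambda_j)^{3}\Big]
+\frac2\pi\,\frac{1-e^{-\tau\lambda_j}}{\lambda_j}.
\end{gather}
Since $e^{-s}(1+s)\le1$, we have
$\omega_j\le1-2\tau+2\tau/\pi+C_\tau\epsilon$. We fix $\epsilon$, depending on
$\tau$, so that $\omega_j\le1-\tau$. By (\ref{sum}),
$\sum_j\omega_j^{2}\le C_\tau V$. Using (\ref{gauss}) and summing over $n$, we
obtain, for $p=1+\tau$,
\begin{equation}
\sum_n\big\|w\,e^{\cE/4}\big\|_{L^{p}(\mu)}
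\le\exp\big[(\tfrac12+3\tau)vL^{2}+C_\tau V\big]. \label{upper}
\end{equation}
The bound (\ref{point}) holds equally with a cutoff $\Lambda\ge1$, the sum over
$j$ being truncated. The cutoff weights are thus bounded in $L^{p}(\mu)$ by a
summable sequence in $n$. Since they converge in probability to a positive
limit, statement (i) follows.

For a lower bound on $Z$, we keep only the integer $n$ nearest to $vL$, and the
set $\Omega$ on which $\|\varphi\|_\alpha\le C_0$. For large $L$, Eqs.
(\ref{szego}) and (\ref{ad}) give $G_{n\pm1}\le CVL$ on $\Omega$, and
(\ref{W0}) gives $-n^{2}/2v-W(n,0)\ge vL^{2}/2-CV$. The constant $C_0$ can be
chosen so that $\mu(\Omega)\ge e^{-CV}$. Indeed, let $\mu_1$ be the Gaussian
measure of covariance $(\Delta^{2}+1)^{-1}$ on functions of zero mean. Then
\begin{equation}
d\mu\ge\prod_j(1+\lambda_j^{-2})^{-1/2}\,d\mu_1\ge e^{-CV}d\mu_1 .
\end{equation}
Under $\mu_1$, by (\ref{sum}), the variances of $\varphi(x)$ and of
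$[\varphi(x)-\varphi(y)]/d^{\alpha'}$ are bounded uniformly in $R$, for any
$\alpha'\in(\alpha,1)$. By Kolmogorov's criterion, the H\"older norm on a unit
ball is below a fixed constant with probability at least $1/2$. We take $CV$
such balls, so that any two points at distance less than $1/2$ lie in one of
them. The Gaussian correlation inequality \cite{royen} states that symmetric
convex events are positively correlated in a centered Gaussian measure, and so
$\mu_1(\Omega)\ge2^{-CV}$.

Now $N\ge N_1$, and $\int d\mu\,e^{-N_1/\pi}\le e^{CV}$ by (\ref{Ntau}) and
(\ref{gauss}). The Cauchy-Schwarz inequality gives
$\int_\Omega d\mu\,e^{N/\pi}\ge\mu(\Omega)^{2}e^{-CV}$. Thus, from (\ref{lnw}),
\begin{equation}
\ln Z\ge\tfrac12vL^{2}-CVL . \label{lower}
\end{equation}
As $\tau$ is arbitrary, (\ref{upper}) and (\ref{lower}) prove the first
relation in (\ref{unif}). By Jensen's inequality, they also imply
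\begin{equation}
\langle\cE\rangle\le4\ln\langle e^{\cE/4}\rangle\le16\,\tau VB_0^{2}
\label{Eav}
\end{equation}
when $m$ is below a value that depends only on $\tau$ and $R_0$.

The field is therefore close to $\pm B_0$ almost everywhere. Changes of sign
are controlled by the device of Modica and Mortola \cite{mm}. Let $\rho$ be
$2u/B_0$, truncated to the interval $[-1,1]$. Then
$|u-B_0\rho|\le\big||u|-B_0\big|$, and
\begin{equation}
B_0^{2}\int|\nabla\rho|\le4\int\big||u|-B_0\big|\,|\nabla u|
\le\frac{2\cE}{\sqrt\tau}.
\end{equation}
Let a bar denote the average over all pairs $x,y$ at a given distance $d$.
Integrating along geodesics, we have
$\overline{[\rho(x)-\rho(y)]^{2}}\le(2d/V)\int|\nabla\rho|$. Hence, for every
configuration,
\begin{equation}
\overline{[u(x)-u(y)]^{2}}\le\Big(6+\frac{12d}{\sqrt\tau}\Big)\frac\cE V .
\label{wall}
\end{equation}
Rotation invariance and (\ref{Eav}) now give
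\begin{equation}
\langle(|u(x)|-B_0)^{2}\rangle\le C\tau B_0^{2},\qquad
\langle[u(x)-u(y)]^{2}\rangle\le C(\tau+d\sqrt\tau)B_0^{2}.
\end{equation}
For $\tau<t$, the field $K_tF=K_{t-\tau}u$ is an average of $u$ over points at
a mean distance $O(\sqrt t)$. For fixed $t$ and $d_0$, both $K_tF(x)$ and
$K_tF(y)$ thus differ from $u(x)$ by $O(\tau^{1/4}B_0)$ in root mean square.
Letting $m\to0$ and then $\tau\to0$, we obtain the second relation in
(\ref{unif}). This proves (iii).

It remains to prove (ii). From here on, $R$ is fixed and constants may depend
on it. Let $\cA_n$ be the set of $\varphi$ for which $\cE\le20\tau vL^{2}$ in
the sector $n$. Equation (\ref{upper}) gives
\begin{equation}
\sum_n\|w\,1_{\cA_n^{c}}\|_{L^{p}(\mu)}
\le\exp\big[(\tfrac12-2\tau)vL^{2}+C_\tau V\big]. \label{out}
\end{equation}
This is $O(e^{-\tau vL^{2}}Z_*)$, because $\ln Z_*=vL^{2}/2+O(L\ln L)$. On
$\cA_n$, averaging (\ref{wall}) over all pairs of points gives
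$\|u-\bar F\|\le C\tau^{1/4}L$, and hence also
$\big||\bar F|-B_0\big|\le C\tau^{1/4}L$. The weight is invariant under
$(n,\varphi)\to(-n,-\varphi)$, so we may take $n\ge0$. Let
\begin{equation}
\psi=K_1\varphi=K_{1-\tau}\Delta^{-1}(u-\bar F).
\end{equation}
Given a small $\delta>0$, we can then fix $\tau$ so that, on $\cA_n$ and for
large $L$,
\begin{equation}
\tfrac12vL\le n\le2vL,\qquad \|\psi\|_{C^{2}}\le\delta k,\qquad k=n\pm1.
\label{range}
\end{equation}

In this range, the tachyonic term in (\ref{defG}) is cancelled by $G_k$. More
precisely, we will show that
\begin{equation}
G_k(\psi)\ge\frac1{2\pi}\|\nabla\psi\|^{2}-C\delta\|\psi\|_{C^{2}}^{2}.
\label{cancel}
\end{equation}
Let $P_t$ and $S_t$ be the operators in (\ref{split}) for the potential
$t\psi$, with $0\le t\le1$. For small $\delta$ the field $F_k+t\Delta\psi$ is
positive, so $QQ^\dagger$ exceeds the covariant Laplacian by at least
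$1/2R^{2}$. The diamagnetic inequality then gives $\Tr S_t^{4}\le C$. Since
$P_t$ has rank $k$, the identity
\begin{equation}
[\psi,S_t]=S_t[\cD,\psi]S_t+P_t\psi S_t-S_t\psi P_t \label{commS}
\end{equation}
shows that $\|[\psi,S_t]\|_\HS\le C\sqrt k\,\|\psi\|_{C^{1}}$. Replacing
$\Pi_t$ by $P_t$ in (\ref{rep}) thus changes $G_k(\psi)$ by
$O(mk\|\psi\|_{C^{1}}^{2})$, and $mk\to0$. The projection $P_t$ also obeys
(\ref{flow}), so that the resulting functional is
\begin{equation}
G_k^{0}(\psi)=-2\int_0^1dt\int dx\;\psi(x)P_t(x,x). \label{G0}
\end{equation}

A zero mode $\chi$ in the potential $t\psi$ has modulus
$|q(z)|\cos^{k-1}(\theta/2)\,e^{-t\psi}$. By Jensen's inequality and the
subharmonicity of $\ln|q|$,
\begin{equation}
\frac kV\|\chi\|^{2}=\int dy\;T_k(x,y)\,|q|^{2}e^{-2t\psi}
\ge|q(0)|^{2}e^{-2tT_k\psi(x)}=|\chi(x)|^{2}e^{-tU(x)},
\end{equation}
where $U=2(T_k-1)\psi$. It follows that $P_t(x,x)\le(k/V)e^{tU(x)}$. The kernel
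$T_k$ is isotropic with second moment $O(1/k)$, so that
$\sup|U|\le C\|\psi\|_{C^{2}}/k\le1$ for small $\delta$. The function
$P_t(x,x)-(k/V)(1+tU)$ is therefore bounded above by $(k/V)\sup U^{2}$. Its
integral vanishes, and so its $L^{1}$ norm is at most $2k\sup U^{2}$.
Substituting in (\ref{G0}), we get
\begin{equation}
G_k^{0}(\psi)=\frac{2k}V\int\psi\,(1-T_k)\psi
+O\big(\|\psi\|_{C^{2}}^{3}/k\big).
\end{equation}
By (\ref{quad}) and (\ref{aj}), the first term is at least
$\|\nabla\psi\|^{2}/2\pi-C\|\Delta\psi\|^{2}/k$. With (\ref{range}), this
proves (\ref{cancel}) for large $L$.

For $vL/2\le n\le2vL$, let us define
\begin{gather}
\ln z_n=v\,h(n/v)+L+\Big(\frac13-v\Big)\ln\frac n{R^{2}}-v(1-\gamma)
+\frac16+4\zeta'(-1),\\
h(s)=-\frac{s^{2}}2+sL+s\ln\frac{s}{2\pi^{2}} .
\end{gather}
We use (\ref{smooth}) with smoothing parameter $1$, along with (\ref{cancel})
and (\ref{W0}), in Eq.~(\ref{lnw}). Since
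$\|\psi\|_{C^{2}}^{2}\le C\sum_je^{-\lambda_j/2}\xi_j^{2}$, we find on $\cA_n$
\begin{equation}
w\le CL^{v}z_n\,e^{\frac12\sum_j\omega_j'(\xi_j^{2}-1)},\qquad
\omega_j'=\frac2\pi\,\frac{1-e^{-\lambda_j}}{\lambda_j}
+C\delta e^{-\lambda_j/2}.
\end{equation}
Because $2/\pi<3/4$, we may fix $\delta$ so that $\omega_j'\le3/4$. Then
(\ref{gauss}) gives
\begin{equation}
\|w\,1_{\cA_n}\|_{L^{5/4}(\mu)}\le CL^{v}z_n . \label{poly}
\end{equation}

Now choose $\alpha<1$ with $3\alpha/2-1>\eta$. Let $\Omega_n$ be the set on
which
\begin{equation}
\|\varphi\|_\alpha\le(\ln L)^{2/3},\qquad
\Big|\sum_ja_j(\xi_j^{2}-1)\Big|\le L^{-\eta}\quad{\rm for}\ k=n\pm1 .
\end{equation}
The norm $\|\varphi\|_\alpha$ has Gaussian tails by Fernique's theorem, so the
first condition fails with probability $O(e^{-c(\ln L)^{4/3}})$. The second
fails with probability $O(e^{-cL^{1/2-\eta}})$, as one sees from (\ref{aj}) and
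from (\ref{gauss}) with $\omega_j=\pm\sqrt k\,a_j$. Thus $\mu(\Omega_n^{c})$
vanishes faster than any power of $1/L$. Since $p\le9/8<5/4$, H\"older's
inequality and (\ref{poly}) show that the same is true of the $L^{p}$ norm of
$w/z_n$ on $\cA_n\cap\Omega_n^{c}$.

On $\Omega_n$, the factor $e^{2\sup|\varphi|}$ grows more slowly than any power
of $L$. Equations (\ref{szego}), (\ref{split}) and (\ref{ad}) therefore give
\begin{equation}
G_k(\varphi)=\|[\varphi,P]\|_\HS^{2}+O\big(L^{1-3\alpha/2+o(1)}\big).
\end{equation}
Inserting this, (\ref{twoloop}) and (\ref{W0}) in (\ref{lnw}), we obtain
$w=z_n[1+O(L^{-\eta})]$ on $\Omega_n$. Altogether,
\begin{equation}
\|w(n,\cdot)-z_n\|_{L^{p}(\mu)}\le CL^{-\eta}z_n
+\|w\,1_{\cA_n^{c}}\|_{L^{p}(\mu)} . \label{sector}
\end{equation}
The condition $h'(\kappa)=0$ is just Eq.~(\ref{kappa}). Moreover,
$h(\kappa)=\kappa^{2}/2-\kappa$ and $h''(s)=-1+1/s$. In the range considered,
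therefore,
\begin{equation}
\ln z_n=\ln Z_*-\frac{(n-v\kappa)^{2}}{2v}
+O\Big(\frac{1+(n-v\kappa)^{2}}{L}\Big).
\end{equation}
For $|n|$ outside this range, $\cA_n$ is empty and the Gaussians in
(\ref{main}) sum to $O(e^{-cL^{2}})$. Summing (\ref{sector}) over $n$, adding
the sectors with $n<0$ and using (\ref{out}), we arrive at (\ref{main}). This
completes the proof.

It is instructive to see how (\ref{bdf}) fits into this solution. In the sector
$n=0$, for a fixed smooth $\varphi$, Eqs. (\ref{commS}) and (\ref{G0}) give
$G_{\pm1}\to\ln(V^{-1}\int e^{\mp2\varphi})$ as $m\to0$. These zero mode terms
grow only linearly with $\varphi$, and the rest of the action is (\ref{bdf}).
The integral of this limiting action over the $l=1$ modes diverges as soon as
$R^{2}>\pi$. The sector $n=0$ is, however, negligible for every $R$, since each
scalar zero mode multiplies the weight by $1/m^{2}$. This gain is linear in $n$
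and competes with the quadratic Maxwell action, which drives the flux to
$|n|\simeq v\kappa$. (The mechanism resembles the generation of a constant
field by a one loop logarithm in Yang-Mills theory \cite{savvidy}.) The two
signs in (\ref{sol}) are related by charge conjugation combined with an
exchange of the flavors.

There is also a simple check on the coefficients. For fixed $l$ and large $k$,
Eq.~(\ref{beta}) gives $a_j\simeq R^{2}/2k\simeq\pi/2\kappa$. By
(\ref{twoloop}), the Maxwell term of the low modes is then multiplied by
$1-1/\kappa$. This agrees with the value $-h''(\kappa)$ for the constant mode,
which was computed independently from the spectrum.

Finally, we should state the limitations of these results. The Gaussian law
(\ref{sol}) is established with $m\to0$ taken first, on a sphere of arbitrary
size. When the volume is taken to infinity first, we have proved only
(\ref{unif}). All the statements concern the Euclidean theory. The cross term
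in (\ref{sol}) is an imaginary vacuum angle, and we make no claim about
unitarity in Minkowski space.

To summarize, we have constructed the theory (\ref{lag}) with a quantized
photon and solved it in the massless limit. With the charge restored, it
develops a field strength $\pm e\kappa/2\pi\simeq\pm(e/2\pi)\ln(e^{2}/m^{2})$
and a vacuum energy density $-(e^{2}/8\pi^{2})\ln^{2}(e^{2}/m^{2})$ at leading
order. These infrared divergences are not visible in the effective action of
Ref.~\cite{bdf}. The fluctuations about the condensate are infrared finite to
all orders and beyond, in any finite volume, and they are those of a free
photon with no tachyonic pole.

\begin{thebibliography}{99}

\bibitem{bdf} F. T. Brandt, A. Das and J. Frenkel, {\em A Soluble Theory of
Massless Scalar $QED_2$}, hep-th/9810197.

\bibitem{schwinger} J. Schwinger, Phys. Rev. {\bf 128}, 2425 (1962).

\bibitem{ac} Y. Aharonov and A. Casher, Phys. Rev. {\bf A19}, 2461 (1979).

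\bibitem{fry} M. P. Fry, Phys. Rev. {\bf D53}, 980 (1996); Phys. Rev.
{\bf D62}, 125007 (2000); {\em Fermion Determinants}, hep-th/0111244, Secs. 2
and 3.

\bibitem{jaya} C. Jayewardena, Helv. Phys. Acta {\bf 61}, 636 (1988).

\bibitem{klevtsov} S. Klevtsov, {\em Geometry and large $N$ limits in Laughlin
states}, arXiv:1608.02928, Sec. 3.5.

\bibitem{rv} B. Rider and B. Vir\'ag, Electron. J. Probab. {\bf 12}, 1238
(2007).

\bibitem{berman} R. J. Berman, arXiv:1106.4902; see also arXiv:0905.4263.

\bibitem{bfs} D. Brydges, J. Fr\"ohlich and E. Seiler, Ann. Phys. (N.Y.)
{\bf 121}, 227 (1979); Commun. Math. Phys. {\bf 71}, 159 (1980); {\bf 79}, 353
(1981).

\bibitem{bcckm} N. Barashkov, A. Chandra, I. Chevyrev, A. Koller and
A. Mohamed, arXiv:2609.21972, and references therein.

\bibitem{weisberger} W. I. Weisberger, Nucl. Phys. {\bf B284}, 171 (1987).

\bibitem{hsu} H. Hess, R. Schrader and D. A. Uhlenbrock, J. Diff. Geom.
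{\bf 15}, 27 (1980).

\bibitem{morse} R. J. Berman, Math. Z. {\bf 248}, 325 (2004). The global
inequalities are due to J.-P. Demailly, Ann. Inst. Fourier {\bf 35}, 189
(1985).

\bibitem{royen} T. Royen, Far East J. Theor. Stat. {\bf 48}, 139 (2014).

\bibitem{mm} L. Modica and S. Mortola, Boll. Un. Mat. Ital. {\bf B14}, 285
(1977).

\bibitem{savvidy} G. K. Savvidy, Phys. Lett. {\bf B71}, 133 (1977).

\end{thebibliography}
\end{document}
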